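# Learning One-Hidden-Layer ReLU Networks From an Order-Optimal Number of Samples by Unlifted Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-hidden-layer ReLU network with $k$ neurons and $d$ inputs has $kd$ real parameters. We show that, for Gaussian inputs and well-conditioned weights, it can be recovered exactly in polynomial time from $O(kd+k^3\log^4 (2k))$ samples. The output weights may have either sign. For $k\le \sqrt d/\log^2 d$ the bound is $O(kd)$, which is optimal up to a constant factor. Earlier guarantees require $d\,\mathrm{poly}(k,\log d)$ samples. The estimator solves $O(\sqrt k)$ anchored convex programs in the space of the weights. It needs an initial estimate that is accurate only in the operator norm, and a spectral method supplies one.

## 1 Introduction

This paper concerns the recovery of a ReLU network of known width $k\le d$ from samples

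$$y_i=\sum_{j=1}^k s_j\max\{w_{0,j}^\top x_i,0\}+\xi_i,\qquad i=1,\dots,n. \tag{1}$$

The inputs $x_i\in\mathbb R^d$ are standard Gaussian, and the $\xi_i$ are small perturbations, possibly zero. The unknowns are $W_0=[w_{0,1},\dots,w_{0,k}]\in\mathbb R^{d\times k}$ and $s\in\{\pm1\}^k$. The magnitudes of the output weights are absorbed into $W_0$.

Model (1) is a standard test case for the theory of learning neural networks. The algorithms proposed for it and its variants include tensor methods [3, 7, 15], specially designed objectives [13], and gradient descent from a tensor initialization [25, 26]. The sample bounds in [25, 26] are nearly linear in $d$, but carry high powers of $k$. Parameter counting asks only for $kd$ samples. We address the question of whether an efficient algorithm can attain this order when $k$ grows with $d$.

Our tool is the convexification that Bahmani and Lee [5] used for low-rank matrices, following [4, 6]. One adds to the least absolute deviation loss a regularizer that makes it convex, and offsets the regularizer by a linear *anchor* term.

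### 1.1 Anchored regression

Suppose that $s$ and a rough estimate $\tilde W$ are available. Put

$$f_W(x)=\sum_{j=1}^k s_j|w_j^\top x|,$$

so that $2y_i=f_{W_0}(x_i)+(W_0s)^\top x_i+2\xi_i$. We treat the linear term as a free parameter $u$, and we add an intercept $c$ although the model has none. Define

$$\begin{aligned}\ell_i(W,u,c)&=\sum_{j}|w_j^\top x_i|+\bigl|f_W(x_i)+u^\top x_i+c-2y_i\bigr|\\&=\max_{\phi=\pm1}\Bigl\{\sum_j(1+\phi s_j)|w_j^\top x_i|+\phi\,(u^\top x_i+c-2y_i)\Bigr\}.\end{aligned}$$

Since $1+\phi s_j\ge0$, the function $\ell_i$ is convex.

For $V\in\mathbb R^{d\times k}$, let the anchor $A(V)$ be the matrix with columns $\frac1n\sum_i\operatorname{sgn}(v_j^\top x_i)x_i$, where $\operatorname{sgn}(0)=1$. Let $\mathcal B=\{W:\|W-\tilde W\|\le\alpha\}$, where $\|\cdot\|$ is the operator norm. Starting from $W^0=\tilde W$, we solve the convex programs

$$(W^{t+1},u^{t+1},c^{t+1})\in\operatorname*{argmax}_{W\in\mathcal B,\ u\in\mathbb R^d,\ c\in\mathbb R}\ \langle A(W^t),W\rangle-\frac1n\sum_{i=1}^n\ell_i(W,u,c). \tag{2}$$

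The function $f_W$ does not determine the orientation of the columns of $W$. After the last round $t$, we therefore multiply column $j$ of $W^t$ by $s_j\operatorname{sgn}\bigl(((W^t)^{+}u^t)_j\bigr)$, where $+$ denotes the pseudoinverse. The result is the estimate $\hat W$.

**Theorem (informal).** *If $W_0$ is well conditioned and $k\le\sqrt d/\log^2d$, then with high probability a spectral initialization followed by $O(\sqrt k)$ rounds of (2) recovers the network exactly from $O(kd)$ noiseless samples.*

### 1.2 Data model

The pairs $(x_i,\xi_i)$ are i.i.d., with $x_i\sim\mathcal N(0,I_d)$ and $|\xi_i|\le\eta$. The perturbation $\xi_i$ may depend on $x_i$. For a known $\kappa\ge1$, we assume

$$\kappa^{-1}\le\sigma_k(W_0)\le\sigma_1(W_0)\le1. \tag{3}$$

For example, a suitably scaled Gaussian matrix with $k\le d/2$ satisfies (3) with constant $\kappa$, with high probability.

Throughout, $\delta\in(0,1/2]$ and $L=\log(2k/\delta)$. The letter $C$ denotes an absolute constant that may change between occurrences. We write $a\lesssim b$ for $a\le(2\kappa)^Cb$. A bar denotes normalization: $\bar v=v/\|v\|$, and $\bar V$ has columns $\bar v_j$.

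### 1.3 Spectral initialization

The initialization has an accuracy parameter $\theta\in(0,1)$. Group the samples into pairs $(x,y),(x',y')$, and from each pair keep $x$ and $\zeta=\sqrt{2\pi}\,(y-y')$. Split the pairs into four batches of size $N=\lfloor n/8\rfloor$, with empirical averages $\hat{\mathbb E}_0,\dots,\hat{\mathbb E}_3$.

For $z\in\mathbb R^k$ and a symmetric $k\times k$ matrix $G$, the contraction of the fourth Hermite tensor with $G$ is

$$\mathcal H_z(G)=(z^\top Gz-\operatorname{tr}G)(zz^\top-I)-2(Gzz^\top+zz^\top G)+2G. \tag{4}$$

A *leading eigenvector* is a unit eigenvector for the eigenvalue of largest real part. A trial below is abandoned if that eigenvalue is not real and simple.

1. Form $\hat\Sigma=\hat{\mathbb E}_0[\operatorname{clip}(\zeta)(xx^\top-I)]$, where $\zeta$ is clipped to $[-k/\theta,k/\theta]$. Let $U\in\mathbb R^{d\times k}$ contain orthonormal eigenvectors for the $k$ eigenvalues of largest modulus.
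2. With $z=U^\top x$, form $\hat M=\hat{\mathbb E}_1[\zeta(zz^\top-I)]$. For $a=1,2,3$, put $\hat{\mathcal T}_a(G)=-\hat{\mathbb E}_a[\zeta\,\mathcal H_z(G)]$ and $\hat{\mathcal K}_a(G)=\hat{\mathcal T}_a(G)\hat M^{-1}$.
3. Let $G_1,\dots,G_k$ be the top $k$ eigenvectors of the quadratic form $\hat Q(G)=\operatorname{tr}(\hat{\mathcal K}_1(G)^2)$ on symmetric matrices, scaled so that $\hat Q(G_l)=1$.
4. Run $T=\lceil Ck^2L\rceil$ independent trials. In each, draw $g\sim\mathcal N(0,I_k)$ and let $p$ be the leading eigenvector of $\hat{\mathcal K}_2(\sum_l g_lG_l)$. Put $b=\hat M^{-1}p/\|\hat M^{-1}p\|$ and $K=\hat{\mathcal K}_3(bb^\top)$. If $\sigma_1(K)\ge\theta$ and $\sigma_2(K)\le\theta^2$, record the leading eigenvector of $K$. (For $k=1$, set $\sigma_2=0$.)
5. Keep a maximal family $\hat p_1,\hat p_2,\dots$ of recorded vectors that are at least $\theta$ apart up to sign. With $\hat\mu_j=1/(\hat p_j^\top\hat M^{-1}\hat p_j)$, return the signs $\operatorname{sgn}(\hat\mu_j)$ and the columns $\tilde w_j=|\hat\mu_j|U\hat p_j$.

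### 1.4 Discussion and related work

For a single neuron, $O(d)$ samples suffice [22]. For wider networks, the closest results are those of Zhong et al. [26], whose convergence theorem is for smooth activations, and Zhang et al. [25], who treat the ReLU. Both need $d\,\mathrm{poly}(k,\log d)$ samples. Their bounds also involve $\prod_j\sigma_j(W_0)/\sigma_k(W_0)$, which can be exponential in $k$ even for bounded $\kappa$. The algorithms in [9, 11, 12] dispense with (3), but their running times are not polynomial in $k$.

We know of no earlier polynomial-time guarantee of exact recovery from $O(kd)$, or even $kd\,\mathrm{polylog}(d)$, samples when $k$ grows as a power of $d$. For sign activations, Aubin et al. [1] give evidence of a computational gap at this scale.

The known analysis of a single anchored program [4, 5] requires an initial estimate with small Frobenius error. Our spectral estimate of the span of $W_0$ has operator-norm error $O(\sqrt{kd/n})$, so that route would cost $k^2d$ samples. The same loss accounts for the quadratic dependence on the rank in [5]. Stöger and Zhu [23] removed an analogous loss in matrix sensing by controlling the operator norm, with different techniques.

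Two observations remove the loss here. First, modulo constant functions, the map $W\mapsto f_W$ is almost affine on an operator-norm ball whose radius does not depend on $k$. This is the reason for the intercept. Second, the contraction principle reduces the uniform deviation of the absolute loss to a problem about one neuron, which costs no logarithm.

Several other ingredients are borrowed. Updating the anchor is an instance of difference-of-convex programming [20], and was used for phase retrieval [10] and max-linear regression [16]. The lower bound on the loss follows the small-ball approach [17], as in [5]. The reduction to $k$ dimensions before tensor decomposition is from [26]. Steps 3 and 4 adapt simultaneous diagonalization [19] and the truncation and random contraction of fourth-order tensors in [2, 21].

Our result has limits. It assumes Gaussian inputs and no biases, and we have not optimized the power of $\kappa$. For $k\gg\sqrt d$ the initialization dominates the sample complexity, and we do not know whether efficient algorithms can avoid the $k^3$ term.

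## 2 Main results

The first theorem covers every width $k\le d$. It is uniform in the network and in the initial estimate, so the samples used for initialization can be reused.

**Theorem 1 (Anchored regression).** *There is an absolute constant $C_1$ with the following property. Let $\alpha=(2\kappa)^{-C_1}$, and suppose that*

$$n\ge(2\kappa)^{C_1}k(d+L),\qquad \eta\le(2\kappa)^{-C_1}k^{-1/2}.$$

*With probability at least $1-\delta$ over the inputs, the following holds for every network satisfying (3), all perturbations with $|\xi_i|\le\eta$, and every $\tilde W$ such that*

$$\|\tilde W-W_0\Omega\|\le\alpha\quad\text{for some diagonal sign matrix }\Omega. \tag{5}$$

*After $\lceil(2\kappa)^{C_1}\sqrt k\rceil$ rounds of (2), each solved to additive accuracy $\eta$,*

$$\|\hat W-W_0\|_F\le(2\kappa)^{C_1}\eta .$$

**Proposition 1 (Initialization).** *There are absolute constants $C_0$ and $C_2\ge C_1$ such that the following holds with $\theta=(2\kappa)^{-C_0}$. If*

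$$n\ge(2\kappa)^{C_2}\bigl(kd+k^3L^4\bigr),\qquad\eta\le(2\kappa)^{-C_2}(kL)^{-1/2}, \tag{6}$$

*then with probability at least $1-\delta$ the spectral initialization returns, up to a relabeling of the neurons, the vector $s$ and a matrix $\tilde W$ satisfying (5).*

Together they give the main result.

**Theorem 2 (Sample complexity).** *Under (3) and (6), with probability at least $1-2\delta$, the spectral initialization followed by anchored regression returns $s$ and a matrix $\hat W$ with $\|\hat W-W_0\|_F\le(2\kappa)^{C_1}\eta$, up to a relabeling of the neurons. In particular, recovery is exact when $\eta=0$.*

*Conversely, let $n<kd$ and $\eta=0$, and draw $W_0$ from any density, independently of the inputs. Then every estimator recovers $W_0$ with probability zero, even if it knows $s$.*

For bounded $\kappa$, $\delta=1/d$ and $k\le\sqrt d/\log^2d$, the sample size in (6) is $O(kd)$, so the two parts match up to a constant factor.

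## 3 Computation

The initialization consists of polynomially many eigenvalue computations. In (2), minimizing over $(u,c)$ is a linear program. What remains is the minimization of a convex Lipschitz function of $kd$ variables over $\mathcal B$. The ellipsoid method therefore solves each round in time polynomial in $n$ and the logarithm of the inverse tolerance.

For noiseless data, Theorem 1 applies with any sufficiently small $\eta>0$ as the tolerance. One can then finish exactly, at the cost of a further $\delta$ in the failure probability. With probability at least $1-\delta$, all the ratios $|w_{0,j}^\top x_i|/\|x_i\|$ exceed $1/\mathrm{poly}(n,\kappa,1/\delta)$. A tolerance of that order identifies every $\operatorname{sgn}(w_{0,j}^\top x_i)$. The equations (1) then become linear in the weights, and their solution is unique by (12) below.

We report no numerical experiments.

## 4 Proof of the main theorems

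We first give deterministic conditions under which (2) succeeds, and then verify them for Gaussian inputs. Write $W_\star=W_0\Omega\in\mathcal B$ and $u_\star=W_0s$, so that

$$2y_i=f_{W_\star}(x_i)+u_\star^\top x_i+2\xi_i .$$

### 4.1 A deterministic condition for exact recovery

For a function $F$ on the sample, put

$$\|F\|_n=\frac1n\sum_i|F(x_i)|,\qquad [F]_n=\min_{u,c}\|F+u^\top x+c\|_n .$$

The second quantity is a seminorm that vanishes on affine functions.

**Proposition 2.** *Let $0<\rho\le1\le\beta$ and $\eta\le\rho^2/(10\beta)$. Suppose that for all $W,W'\in\mathcal B$, $u\in\mathbb R^d$, $c\in\mathbb R$ and $\lambda\in[0,1]$,*

$$\|f_W-f_{W_\star}+u^\top x+c\|_n\ge4\rho\bigl(\|W-W_\star\|_F^2+\|u\|^2\bigr)^{1/2}, \tag{7}$$

$$\bigl[f_{(1-\lambda)W+\lambda W_\star}-(1-\lambda)f_W-\lambda f_{W_\star}\bigr]_n\le\rho\lambda\|W-W_\star\|_F, \tag{8}$$

$$\|A(W)-A(W')\|_F\le\beta\|W-W'\|_F+\rho, \tag{9}$$

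$$[f_{\tilde W}-f_{W_\star}]_n\le\beta\sqrt k. \tag{10}$$

*If each round of (2) is solved to additive accuracy $\eta$, then for all $t\ge5\beta^2\sqrt k/\rho^2$,*

$$\bigl(\|W^t-W_\star\|_F^2+\|u^t-u_\star\|^2\bigr)^{1/2}\le3\eta/\rho .$$

The proof is in Section 5.

### 4.2 Verifying the condition for Gaussian inputs

For $V,H\in\mathbb R^{d\times k}$, define the centered function

$$J_{V,H}(x)=\sum_j\operatorname{sgn}(v_j^\top x)\,h_j^\top x-\mathbb E\sum_j\operatorname{sgn}(v_j^\top x)\,h_j^\top x .$$

Let $\mathcal V$ be the set of $d\times k$ matrices with all singular values in $[1/(2\kappa),2]$. If $\alpha\le1/(4\kappa)$, then $\mathcal B\subset\mathcal V$. The next three lemmas are proved in Appendix B.

**Lemma 1 (Continuity in the operator norm).** *For $V,V'\in\mathcal V$ and all $H$,*

$$\|J_{V,H}\|_{L_2}\lesssim\|H\|_F,\qquad\|J_{V,H}-J_{V',H}\|_{L_2}\lesssim\|V-V'\|^{1/6}\|H\|_F .$$

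**Lemma 2 (Lower bound).** *There is $\rho\in(0,1]$, depending only on $\kappa$ and satisfying $\rho\gtrsim1$, such that for all $V\in\mathcal V$ and all $H,u,c$,*

$$\mathbb E|J_{V,H}+u^\top x+c|\ge6\rho\bigl(\|H\|_F^2+\|u\|^2+c^2\bigr)^{1/2}.$$

**Lemma 3 (Uniform deviation).** *Let $\mathcal F$ consist of the functions $J_{V,H}+J_{V',H'}+u^\top x+c$, with $V,V'$ arbitrary and $\|H\|_F,\|H'\|_F,\|u\|,|c|\le1$. For $d\le q\le n$, with probability at least $1-2e^{-q}$,*

$$\sup_{F\in\mathcal F}\bigl|\|F\|_n-\mathbb E|F|\bigr|\le C\sqrt{\frac{kq}n},\qquad\sup_V\|A(V)-\mathbb EA(V)\|_F\le C\sqrt{\frac{kq}n}.$$

**Proof of Theorem 1.** Take $q=d+L$. For large $C_1$, both deviations in Lemma 3 are at most $\rho/2$ with probability at least $1-\delta$. We work on this event. For large $C_1$, the second bound in Lemma 1 is also at most $\rho\|H\|_F/2$ on $\mathcal B$. By homogeneity, for all $V,V'\in\mathcal B$ and all $H,u,c$,

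$$\|J_{V,H}\|_n\lesssim\|H\|_F,\qquad\|J_{V,H}-J_{V',H}\|_n\le\rho\|H\|_F, \tag{11}$$

$$\|J_{W_\star,H}+u^\top x+c\|_n\ge5\rho\bigl(\|H\|_F^2+\|u\|^2+c^2\bigr)^{1/2}. \tag{12}$$

Fix $W\in\mathcal B$. Put $V_\tau=W_\star+\tau(W-W_\star)$, $H=(W-W_\star)\operatorname{diag}(s)$ and $J_\tau=J_{V_\tau,H}$. For every $x$, the map $\tau\mapsto f_{V_\tau}(x)$ is piecewise linear. Its derivative is $J_\tau(x)$ plus a term independent of $x$. Hence, up to constant functions,

$$f_W-f_{W_\star}=J_0+\int_0^1(J_\tau-J_0)\,d\tau ,$$

$$f_{V_{1-\lambda}}-(1-\lambda)f_W-\lambda f_{W_\star}=\lambda\int_0^1(J_\tau-J_{1-\lambda\tau})\,d\tau .$$

The first identity, with (11) and (12), gives (7). It also gives (10) for some $\beta\lesssim1$, because $\|\tilde W-W_\star\|_F\le\sqrt k$. The second identity and (11) give (8).

On $\mathcal V$ we have $\mathbb EA(V)=\sqrt{2/\pi}\,\bar V$ and $\|\bar V-\bar V'\|_F\le4\kappa\|V-V'\|_F$. Thus (9) holds once $\beta\ge4\kappa$.

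Neither $\rho$ nor $\beta$ depends on $C_1$. For large $C_1$, Proposition 2 therefore applies and bounds the errors of the final $W^t$ and $u^t$ by $3\eta/\rho$. Finally, $u_\star=W_\star\Omega s$, so

$$\|(W^t)^+u^t-\Omega s\|=\bigl\|(W^t)^+\bigl(u^t-u_\star+(W_\star-W^t)\Omega s\bigr)\bigr\|\le2\kappa(1+\sqrt k)\frac{3\eta}\rho<1 .$$

The orientation step thus returns $\hat W=W^t\Omega$, and $\|\hat W-W_0\|_F\le3\eta/\rho$. ∎

**Proof of Theorem 2.** The first part combines Theorem 1 and Proposition 1.

For the converse, fix the inputs and $s$. The map from the weights to $(y_1,\dots,y_n)$ is linear on each of finitely many open cones, which cover $\mathbb R^{d\times k}$ up to a null set. Since $n<kd$, each of these linear maps has a nonzero kernel vector. On a line parallel to that vector and within the cone, the data are constant, so the estimator is correct at no more than one point. By Fubini's theorem it is correct only on a null set. For a randomized estimator, condition on its randomness. ∎

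## 5 Proof of Proposition 2

Let $R(W)=\frac1n\sum_{i,j}|w_j^\top x_i|$. This function is convex, and $A(V)$ is a subgradient at $V$. Put

$$D(W,V)=R(W)-R(V)-\langle A(V),W-V\rangle .$$

By convexity and (9), for $W,V\in\mathcal B$,

$$0\le D(W,V)\le\langle A(W)-A(V),W-V\rangle\le\beta\|W-V\|_F^2+\rho\|W-V\|_F. \tag{13}$$

Let $\mathcal L(W)=[f_W-2y]_n$ and $e_t=\|W^t-W_\star\|_F$. The model, (7) and (10) give

$$\mathcal L(W_\star)\le2\eta,\qquad\mathcal L(W^t)\ge4\rho e_t-2\eta,\qquad\mathcal L(W^0)\le2\beta\sqrt k. \tag{14}$$

Near-optimality in (2), together with $D\ge0$, gives

$$\mathcal L(W^{t+1})\le\mathcal L(W)+D(W,W^t)+\eta\qquad\text{for all }W\in\mathcal B. \tag{15}$$

*Far from the solution, each round lowers the loss by a fixed amount.* Suppose $e_t>\rho/\beta$. Apply (15) to $W=(1-\lambda)W^t+\lambda W_\star$ with $\lambda=\rho/(\beta e_t)<1$. By (8), (13) and (14),

$$\begin{aligned}\mathcal L(W^{t+1})&\le(1-\lambda)\mathcal L(W^t)+2\lambda\eta+2\rho\lambda e_t+\beta\lambda^2e_t^2+\eta\\&\le\mathcal L(W^t)-2\rho\lambda e_t+\beta\lambda^2e_t^2+5\eta\\&\le\mathcal L(W^t)-\frac{\rho^2}{2\beta}.\end{aligned}$$

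Since $\mathcal L\ge0$, some $t\le4\beta^2\sqrt k/\rho^2$ has $e_t\le\rho/\beta$.

*Near the solution, one round suffices.* Suppose $e_t\le\rho/\beta$. Then $\|A(W^t)-A(W_\star)\|_F\le2\rho$ by (9). Let $r=(e_{t+1}^2+\|u^{t+1}-u_\star\|^2)^{1/2}$. Comparing the new iterate with the feasible point $(W_\star,u_\star,0)$ gives

$$\begin{aligned}\|f_{W^{t+1}}+(u^{t+1})^\top x+c^{t+1}-2y\|_n&\le3\eta+\langle A(W^t),W^{t+1}-W_\star\rangle-R(W^{t+1})+R(W_\star)\\&\le3\eta+\langle A(W^t)-A(W_\star),W^{t+1}-W_\star\rangle\\&\le3\eta+2\rho r .\end{aligned}$$

By (7), the left side is at least $4\rho r-2\eta$. Hence $r\le3\eta/\rho\le\rho/\beta$, and the same argument applies to every later round. ∎

## 6 Analysis of the spectral initialization

We prove Proposition 1. The factors hidden in $\lesssim$ do not depend on $\theta$. We take $C_0$ large, and then $C_2$ so large that

$$N\ge\theta^{-2}k(d+L),\qquad N\ge\theta^{-6}k^3L^4,\qquad\eta\le\nu:=\theta^3/\sqrt{kL}. \tag{16}$$

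The network is $\sqrt k$-Lipschitz by (3). Gaussian concentration therefore gives

$$\|\zeta\|_{L_q}\le C\sqrt{kq}\qquad\text{for all }q\ge1. \tag{17}$$

Let $\mu_j=s_j\|w_{0,j}\|$, so that $\kappa^{-1}\le|\mu_j|\le1$. Without noise, Fact 1 in Appendix A gives

$$\mathbb E[\zeta\,\mathrm{He}_2(x)]=\Sigma:=\sum_j\mu_j\bar w_{0,j}\bar w_{0,j}^\top,\qquad\mathbb E[\zeta\,\mathrm{He}_4(x)]=-\sum_j\mu_j\bar w_{0,j}^{\otimes4}. \tag{18}$$

By Bessel's inequality, the noise changes each expectation by at most $C\eta$ in Euclidean norm.

### 6.1 The span of the weights

Put $\Lambda=k/\theta$. Then $\|\zeta-\operatorname{clip}(\zeta)\|_{L_2}\le\|\zeta\|_{L_4}^2/\Lambda\le C\theta$, so $\|\mathbb E\hat\Sigma-\Sigma\|\le C\theta$. For a unit vector $e$ and an integer $m\ge2$, the Cauchy–Schwarz inequality and (17) give

$$\mathbb E\bigl|\operatorname{clip}(\zeta)((e^\top x)^2-1)\bigr|^m\le m!\,C^mk\Lambda^{m-2}.$$

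Apply Bernstein's inequality on a $1/4$-net of the sphere with at most $9^d$ points. With probability at least $1-\delta/4$,

$$\|\hat\Sigma-\mathbb E\hat\Sigma\|\le C\sqrt{\frac{k(d+L)}N}+\frac{C\Lambda(d+L)}N\le C\theta .$$

Since $\Sigma$ has rank $k$, it follows that $\|(I-UU^\top)\Sigma\|\le2\|\hat\Sigma-\Sigma\|\le C\theta$. Moreover, $\sigma_k(\Sigma)\gtrsim1$ and $\bar W_0=\Sigma\Sigma^+\bar W_0$. Thus $P=U^\top\bar W_0=[p_1,\dots,p_k]$ satisfies

$$\|UP-\bar W_0\|\lesssim\theta,\qquad\max_j\bigl|1-\|p_j\|\bigr|\lesssim\theta,\qquad\|P\|,\|P^{-1}\|\lesssim1. \tag{19}$$

We condition on such a $U$ from now on.

### 6.2 The individual neurons

Define

$$M=\sum_j\mu_jp_jp_j^\top,\qquad\Gamma G=(p_j^\top Gp_j)_{j\le k},\qquad\mathcal T(G)=\sum_j\mu_j(\Gamma G)_j\,p_jp_j^\top .$$

By (18), $M$ and $\mathcal T$ are the noiseless expectations of $\hat M$ and $\hat{\mathcal T}_a$. They satisfy

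$$\mathcal K(G):=\mathcal T(G)M^{-1}=P\operatorname{diag}(\Gamma G)P^{-1}. \tag{20}$$

The matrix $\Gamma\Gamma^*$ is the entrywise square of $P^\top P$. It is a principal submatrix of $P^\top P\otimes P^\top P$, so its eigenvalues lie in $[\sigma_k(P)^4,\|P\|^4]$.

The next two lemmas are proved in Appendix C.

**Lemma 4.** *For fixed $a$ and fixed symmetric $G$, each of the following bounds holds with probability at least $1-\delta/(16T)$:*

$$\|\hat M-M\|\le C\nu,\qquad\|(\hat{\mathcal T}_a-\mathcal T)(G)\|\le C\nu\|G\|_F,\qquad\|\hat{\mathcal T}_a-\mathcal T\|_{F\to F}\le C\nu\sqrt k .$$

**Lemma 5.** *Let $K=P\operatorname{diag}(\gamma)P^{-1}+E$ with $\gamma$ and $E$ real. Suppose that $\gamma_j\ge\gamma_l+\Delta$ for some $\Delta>0$ and all $l\ne j$, and that $\|P^{-1}EP\|\le\Delta/4$. Then the eigenvalue of $K$ with largest real part is real and simple, and its unit eigenvector $p$ satisfies $\min_\pm\|p\pm\bar p_j\|\lesssim\|E\|/\Delta$.*

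The arguments passed to $\hat{\mathcal K}_2$ are independent of batch 2, and those passed to $\hat{\mathcal K}_3$ are independent of batch 3. We apply Lemma 4 conditionally, at most $2T+2$ times. With probability at least $1-\delta/4$, we obtain $\|\hat M^{-1}-M^{-1}\|\lesssim\nu$ and

$$\|\hat{\mathcal K}_1(G)-\mathcal K(G)\|_F\lesssim\theta^3L^{-1/2}\|G\|_F\quad\text{for all }G, \tag{21}$$

$$\|\hat{\mathcal K}_a(G)-\mathcal K(G)\|\lesssim\nu\|G\|_F\quad\text{for every evaluation made in Step 4}. \tag{22}$$

*Every neuron is singled out by some trial.* By (20), $\operatorname{tr}(\mathcal K(G)^2)=\|\Gamma G\|^2$. Hence (21) gives

$$\bigl|\hat Q(G)-\|\Gamma G\|^2\bigr|\lesssim\theta^3L^{-1/2}\|G\|_F^2 .$$

By Weyl's inequality, the top $k$ eigenvalues of $\hat Q$ are $\gtrsim1$. Thus $G(g)=\sum_lg_lG_l$ satisfies $\hat Q(G(g))=\|g\|^2$ and $\|G(g)\|_F\lesssim\|g\|$. The map $g\mapsto\Gamma G(g)$ is therefore a near-isometry of $\mathbb R^k$. Its polar decomposition writes it as $O+O'$, with $O$ orthogonal and $\|O'\|\lesssim\theta^3L^{-1/2}$.

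With probability at least $1-\delta/4$, all $T$ draws satisfy $\|g\|\le C\sqrt{kL}$ and $\|O'g\|_\infty\le C\sqrt L\,\|O'\|\le1/2$.

The vector $Og$ is standard Gaussian. Fix $j$ and put $h=\sqrt{2\log(2k)}$. The coordinates other than $j$ are all at most $h$ with probability at least $1/2$. Independently, coordinate $j$ exceeds $h+2$ with probability at least $(2\pi)^{-1/2}e^{-(h+3)^2/2}\ge1/(Ck^2)$. By the choice of $T$, outside a further event of probability $\delta/4$, each $j$ has a trial in which

$$(\Gamma G(g))_j\ge(\Gamma G(g))_l+1\qquad\text{for all }l\ne j .$$

*Such a trial is accepted.* In this trial, (22) bounds the error of $\hat{\mathcal K}_2(G(g))$ by $\lesssim\nu\sqrt{kL}=\theta^3$. By Lemma 5, $p$ is within $\lesssim\theta^3$ of $\pm\bar p_j$. Since $p_l^\top M^{-1}p_j=\mathbf 1_{\{l=j\}}/\mu_j$, we obtain $|p_j^\top b|\gtrsim1$ and $|p_l^\top b|\lesssim\theta^3$ for $l\ne j$.

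In every trial that reaches the matrix $K$, (20) and (22) give

$$\bigl\|K-P\operatorname{diag}\bigl((p_l^\top b)^2\bigr)P^{-1}\bigr\|\lesssim\nu. \tag{23}$$

In the present trial, therefore, $\sigma_1(K)\gtrsim1$ and $\sigma_2(K)\lesssim\theta^3$. For large $C_0$ it passes the test.

*Every accepted trial is accurate.* If a trial passes the test, (23) shows that the largest of the numbers $(p_l^\top b)^2$ is $\gtrsim\theta$ and that all the others are $\lesssim\theta^2$. Lemma 5 applies with $\Delta\gtrsim\theta$. The recorded vector is thus within $\lesssim\nu/\theta\le\theta^2/\sqrt k$ of some $\pm\bar p_l$.

By (19), distinct vectors $\bar p_l$ are $\gtrsim1$ apart up to sign. Step 5 therefore keeps exactly one vector per neuron. After relabeling, $\hat P=[\hat p_1,\dots,\hat p_k]$ satisfies $\|\hat P-\bar P\Omega\|_F\lesssim\theta^2$ for some diagonal sign matrix $\Omega$.

Since $\bar p_j^\top M^{-1}\bar p_j=1/(\mu_j\|p_j\|^2)$, (19) gives $\max_j|\hat\mu_j-\mu_j|\lesssim\theta$. In particular, $\operatorname{sgn}(\hat\mu_j)=s_j$. Also $\|\bar P-P\|\lesssim\theta$ by (19). Combining these estimates,

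$$\|\tilde W-W_0\Omega\|=\bigl\|U\hat P\operatorname{diag}(|\hat\mu|)-\bar W_0\Omega\operatorname{diag}(|\mu|)\bigr\|\lesssim\theta .$$

This is at most $\alpha$ for large $C_0$. The four failure probabilities sum to $\delta$. ∎

## Appendix A: Tools from probability

**Fact 1 (Hermite expansion [14]).** Let $\mathrm{He}_m(x)$ be the $m$th Hermite tensor, and put $F_m=\mathbb E[F(x)\mathrm{He}_m(x)]/\sqrt{m!}$. Then $\mathbb EF^2=\sum_m\|F_m\|^2$, where tensors carry the Euclidean norm. Every polynomial $F$ of degree at most four satisfies $\|F\|_{L_4}\le9\|F\|_{L_2}$.

For $F(x)=|v^\top x|$ we have $F_m=\chi_m\|v\|^{1-m}v^{\otimes m}$, with $\chi_m=0$ for odd $m$. For $m\ge2$, two integrations by parts give $\sqrt{m!}\,\chi_m=\sqrt{2/\pi}\,\mathrm{He}_{m-2}(0)$. In particular $\chi_4\neq0$, and $\chi_m^2\le Cm^{-5/2}$ by Stirling's formula.

**Fact 2 (Symmetrization and contraction [18, Lemma 6.3 and Theorem 4.12]).** Let $\varepsilon_i$ be independent random signs and $q\ge1$. For a function class $\mathcal G$, put $Z_{\mathcal G}=\sup_{F\in\mathcal G}|\frac1n\sum_i\varepsilon_iF(x_i)|$. Then

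$$\Bigl\|\sup_{F\in\mathcal G}\Bigl|\frac1n\sum_iF(x_i)-\mathbb EF\Bigr|\Bigr\|_{L_q}\le2\|Z_{\mathcal G}\|_{L_q},\qquad\Bigl\|\sup_{F\in\mathcal G}\bigl|\|F\|_n-\mathbb E|F|\bigr|\Bigr\|_{L_q}\le4\|Z_{\mathcal G}\|_{L_q}.$$

**Fact 3 (Weighted VC bound [24, Chapter 8]).** For fixed $x_1,\dots,x_n\in\mathbb R^d$ and $b\in\mathbb R^n$,

$$\mathbb E_\varepsilon\sup_v\Bigl|\sum_i\varepsilon_ib_i\operatorname{sgn}(v^\top x_i)\Bigr|\le C\sqrt d\,\|b\| .$$

This is Dudley's inequality combined with the covering bound for halfspaces, under the probability measure with weights $b_i^2/\|b\|^2$.

**Fact 4 (Matrix Rosenthal inequality [8, Theorem A.1], after symmetrization).** Let $Y_1,\dots,Y_N$ be independent copies of a self-adjoint $m\times m$ random matrix $Y$. For $q\ge2\log(3m)$,

$$\Bigl(\mathbb E\Bigl\|\frac1N\sum_iY_i-\mathbb EY\Bigr\|^q\Bigr)^{1/q}\le C\sqrt{\frac{q\|\mathbb EY^2\|}N}+CqN^{1/q-1}(\mathbb E\|Y\|^q)^{1/q}.$$

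## Appendix B: Proofs of the main lemmas

### B.1 Proof of Lemma 1

For vectors $a_j$ and tensors $T_j$, flattening along the first slot gives

$$\Bigl\|\sum_ja_j\otimes T_j\Bigr\|\le\bigl\|[a_1,\dots,a_k]\bigr\|\Bigl(\sum_j\|T_j\|^2\Bigr)^{1/2}. \tag{24}$$

The same bound holds with $a_j$ in any other slot. On $\mathcal V$, column norms lie in $[1/(2\kappa),2]$. Consequently $\|\bar V\|\le4\kappa$, $\sigma_k(\bar V)\ge1/(4\kappa)$, and

$$\Delta:=\|\bar V-\bar V'\|\lesssim\|V-V'\| .$$

By dominated convergence, $\operatorname{sgn}(v^\top x)h^\top x$ is the derivative in $L_2$ of $v\mapsto|v^\top x|$ in the direction $h$. By Fact 1, the coefficient of $J_{V,H}$ at level $m\ge2$ is therefore $\chi_m\sum_jS_m(\bar v_j,h_j)$, where for a unit vector $a$

$$S_m(a,h)=\sum_{l=1}^ma^{\otimes(l-1)}\otimes h\otimes a^{\otimes(m-l)}-(m-1)\langle a,h\rangle a^{\otimes m}. \tag{25}$$

The coefficients at levels $0$ and $1$ vanish. With $h^\perp=h-\langle a,h\rangle a$,

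$$\|S_m(a,h)\|^2=\langle a,h\rangle^2+m\|h^\perp\|^2,\qquad S_m(a,h)=a\otimes S_{m-1}(a,h)+h^\perp\otimes a^{\otimes(m-1)} .$$

For $m\ge2$, apply (24) to each of the two terms, using a slot occupied by $a$. This gives

$$\Bigl\|\sum_jS_m(\bar v_j,h_j)\Bigr\|\le8\kappa\sqrt m\,\|H\|_F. \tag{26}$$

Since $\sum_mm\chi_m^2<\infty$, the first claim follows.

For the second claim, expand $S_m(a,h)-S_m(a',h)$ by replacing one occurrence of $a$ in (25) at a time. Counted with multiplicity, this yields at most $2m^2$ terms that have $a-a'$ in one slot and a remaining factor of norm at most $\|h\|$. It also yields the term $-(m-1)\langle a-a',h\rangle a'^{\otimes m}$. Summing over $j$ and applying (24) to each term,

$$\Bigl\|\sum_j\bigl(S_m(\bar v_j,h_j)-S_m(\bar v'_j,h_j)\bigr)\Bigr\|\le(2m^2+4\kappa m)\Delta\|H\|_F .$$

Together with (26), this gives

$$\|J_{V,H}-J_{V',H}\|_{L_2}^2\lesssim\|H\|_F^2\sum_{m\ge2}m^{-5/2}\min\{m,m^4\Delta^2\}\le C\Delta^{1/3}\|H\|_F^2 .$$

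The last step splits the sum at $m=\Delta^{-2/3}$. ∎

### B.2 Proof of Lemma 2

Write $a_j=\bar v_j$, and let $b_j$ be the columns of $B=\bar V(\bar V^\top\bar V)^{-1}$. Then $\langle b_j,a_l\rangle=\mathbf 1_{\{j=l\}}$ and $\|B\|\le4\kappa$.

Contract the first three slots of $S=\sum_lS_4(a_l,h_l)$ with $b_j$. Every term with $l\ne j$ has $a_l$ in one of those slots, and so vanishes. The result is

$$g_j=h_j+3\langle b_j-a_j,h_j\rangle a_j .$$

Since $b_j-a_j\perp a_j$, this relation inverts to $h_j=g_j-3\langle b_j-a_j,g_j\rangle a_j$. Hence $\|h_j\|\lesssim\|g_j\|$. By (24), the matrix with columns $b_j^{\otimes3}$ has operator norm at most $\|B\|^3$. Therefore

$$\|H\|_F^2\lesssim\sum_j\|g_j\|^2\le\|B\|^6\|S\|^2 .$$

Now let $F=J_{V,H}+u^\top x+c$ and $r^2=\|H\|_F^2+\|u\|^2+c^2$. We may assume $r>0$. Let $F_{\le4}$ be the projection of $F$ onto the polynomials of degree at most four. The preceding bound and Lemma 1 give

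$$\|F_{\le4}\|_{L_2}^2\ge c^2+\|u\|^2+\chi_4^2\|S\|^2\gtrsim r^2,\qquad\|F\|_{L_2}\lesssim r .$$

By Hölder's inequality and Fact 1,

$$\|F_{\le4}\|_{L_2}^2=\mathbb E[FF_{\le4}]\le\|F\|_{L_{4/3}}\|F_{\le4}\|_{L_4}\le9\|F\|_{L_1}^{1/2}\|F\|_{L_2}^{1/2}\|F_{\le4}\|_{L_2}.$$

Thus $\|F\|_{L_1}\ge\|F_{\le4}\|_{L_2}^2/(81\|F\|_{L_2})\gtrsim r$. ∎

### B.3 Proof of Lemma 3

Let $X$ be the matrix with rows $x_i^\top$, and consider the single-neuron quantity

$$Z=\sup_{v\in\mathbb R^d}\Bigl\|\frac1n\sum_i\varepsilon_i\operatorname{sgn}(v^\top x_i)\,x_i\Bigr\| .$$

Condition on $X$ and fix a unit vector $e$. Apply Fact 3 with $b=Xe$, followed by the bounded difference inequality. With probability at least $1-e^{-t^2/2}$,

$$\sup_v\Bigl|\sum_i\varepsilon_i\operatorname{sgn}(v^\top x_i)\,e^\top x_i\Bigr|\le(C\sqrt d+t)\|X\| .$$

A union bound over a $1/2$-net of at most $5^d$ unit vectors gives $(\mathbb E_\varepsilon Z^q)^{1/q}\le C\sqrt q\,\|X\|/n$ for $q\ge d$. Since $(\mathbb E\|X\|^q)^{1/q}\le C\sqrt n$ for $d\le q\le n$, we conclude that

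$$\|Z\|_{L_q}\le C\sqrt{q/n}.$$

The same bound holds for $Z'=|\frac1n\sum_i\varepsilon_i|$.

A function in $\mathcal F$ is a sum over neurons, and the centering constant of the $j$th summand of $J_{V,H}$ has modulus at most $\|h_j\|$. The linear term is covered by taking $v=0$ in $Z$. Since $\sum_j\|h_j\|\le\sqrt k$,

$$Z_{\mathcal F}\le(2\sqrt k+1)(Z+Z').$$

Fact 2 and Markov's inequality now prove the first bound, with failure probability $e^{-q}$.

Every column of $A(V)-\mathbb EA(V)$ has norm at most the uniform deviation of the class $\{\operatorname{sgn}(v^\top x)e^\top x:v\in\mathbb R^d,\ \|e\|=1\}$. By Fact 2, this deviation has $L_q$ norm at most $2\|Z\|_{L_q}$. Markov's inequality gives the second bound. ∎

## Appendix C: Proofs of the supporting lemmas

### C.1 Proof of Lemma 4

We may take $\|G\|_F=1$. Put $\Xi=zz^\top-I$. For $q\ge1$,

$$\|\langle\Xi,G\rangle\|_{L_q}\le Cq,\qquad\bigl\|\,\|z\|^2\bigr\|_{L_q}\le Ckq .$$

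For a unit vector $e$, formula (4) gives

$$\begin{aligned}\|\mathcal H_z(G)e\|&\le|\langle\Xi,G\rangle|\,(\|z\||z^\top e|+1)+2\|z\|(|z^\top e|+|z^\top Ge|)+2,\\ \|\mathcal H_z(G)\|_F&\le C(1+|\langle\Xi,G\rangle|)(k+\|z\|^2),\\ \|\mathcal H_z\|_{F\to F}&\le C(k+\|z\|^2)^2 .\end{aligned}$$

We combine these with (17) and Hölder's inequality, using $\|\mathbb EY^2\|=\sup_{\|e\|=1}\mathbb E\|Ye\|^2$. For the $k\times k$ matrices $Y=\zeta\Xi$ and $Y=\zeta\mathcal H_z(G)$,

$$\|\mathbb EY^2\|\le Ck^2,\qquad(\mathbb E\|Y\|^q)^{1/q}\le Ck^{3/2}q^{5/2}.$$

For the self-adjoint operator $Y=\zeta\mathcal H_z$ on symmetric matrices,

$$\|\mathbb EY^2\|\le Ck^3,\qquad(\mathbb E\|Y\|^q)^{1/q}\le Ck^{5/2}q^{5/2}.$$

Take $q=CL$ so large that $e^{-q}\le\delta/(16T)$ and $q\ge\max\{L,2\log(3k^2)\}$. The function $N^{1/q-1}$ decreases in $N$, so (16) gives $N^{1/q-1}\le C\theta^3/(k^3L^4)$.

Fact 4 and Markov's inequality now bound the deviations from the means by $C\nu$ for the two matrices, and by $C\nu\sqrt k$ for the operator. The noise moves each mean by at most $C\eta\le C\nu$. ∎

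### C.2 Proof of Lemma 5

Put $E'=P^{-1}EP$. For $0\le t\le1$, the Bauer–Fike theorem places every eigenvalue of $\operatorname{diag}(\gamma)+tE'$ within $\Delta/4$ of some $\gamma_l$. The disc around $\gamma_j$ is disjoint from the others. By continuity in $t$, it contains exactly one eigenvalue $\lambda$ of $K$, counted with multiplicity. This eigenvalue has the largest real part. It is real because nonreal eigenvalues occur in conjugate pairs.

Let $h=P^{-1}p$. Then $(\lambda-\gamma_l)h_l=(E'h)_l$, so

$$\Bigl(\sum_{l\ne j}h_l^2\Bigr)^{1/2}\le\frac{2\|E'\|\|h\|}\Delta .$$

By (19), $\|p-h_jp_j\|\lesssim\|E\|/\Delta$. Since $p$ is a unit vector, its distance to the nearer of $\pm\bar p_j$ is at most $\sqrt2$ times its distance to the line they span. ∎
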